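\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\load}{load}

\title{Time, space, and separators for pebbling planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lipton and Tarjan showed that a planar acyclic digraph with $n$ vertices and
bounded in-degree can be pebbled with $O(\sqrt n)$ pebbles, and in polynomial
time with $O(n^{2/3})$ pebbles. We prove that $O(\sqrt n\,\log\cdots\log n)$
pebbles suffice for polynomial time, for any fixed number of logarithms, and
that $O(\sqrt n)$ pebbles suffice for time $n^{O(\log^* n)}$. Small separators
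alone do not give such bounds. We determine the time--space trade-off for graphs
with separators of square-root size and show that, already with one crossing
per edge, $O(\sqrt n)$ pebbles can force time $n^{(1/2-o(1))\log_2\log_2 n}$ and
polynomial time can require $n^{1/2+\Omega(1)}$ pebbles.
\end{abstract}

\maketitle

\section{Introduction}

When memory is scarce, a computation can discard intermediate results and
produce them again later. How much memory this saves, and how much time it
costs, depends on the shape of the computation. The classical model for this
exchange is the pebble game~\cite{PH,Cook}. In this paper we study it for planar
graphs and for graphs with small separators. Our main concern is the number of
pebbles at which the time passes from polynomial to superpolynomial.

\medskip

The game is played on a directed acyclic graph, or \emph{dag}. A pebble may be
placed on a vertex when all its in-neighbours carry pebbles, and it may be
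removed at any moment. The aim is to reach a given vertex. Throughout this
introduction dags have $n$ vertices and bounded in-degree. With $n$ pebbles one
can simply follow a topological order. Hopcroft, Paul, and Valiant~\cite{HPV}
proved that $O(n/\log n)$ pebbles always suffice. Lengauer and
Tarjan~\cite{LenTar} found the time that such savings cost, and showed that
polynomial time needs $\Theta(n/\log\log n)$ pebbles in the worst case.

Planar dags can require $\Omega(\sqrt n)$ pebbles, as Cook's pyramids
show~\cite{Cook}. One of the first applications of the planar separator theorem,
due to Lipton and Tarjan~\cite{LipTar}, was a matching upper bound. Their
strategy starts a recursion for every vertex of a separator, and so it only
guarantees time $n^{O(\log n)}$. They also gave a polynomial-time strategy with
$O(n^{2/3})$ pebbles. Iterating it lowers the exponent $2/3$ to $1/2+\varepsilon$,
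but the degree of the polynomial then grows without bound as $\varepsilon\to0$.
This leaves the planar counterpart of the problem solved by Lengauer and Tarjan:
how many pebbles does a planar dag need if the time has to be polynomial? We are
not aware of any earlier bound of the form $n^{1/2+o(1)}$.

We determine this number up to a factor that grows more slowly than every
iterated logarithm (Theorem~\ref{thm:main}). For each fixed $k$, polynomial time
is possible with $O(\sqrt n\log^{(k)}n)$ pebbles, where $\log^{(k)}$ is the
$k$-fold logarithm. With $O(\sqrt n)$ pebbles we obtain time $n^{O(\log^*n)}$.
We do not decide whether this last bound can be made polynomial.

\medskip

The arguments of Lipton and Tarjan use nothing about planar graphs except their
separators, so the same question arises for all graphs with separators of
square-root size. Here the answer is different. With $C\sqrt n$ pebbles, for any
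large constant $C$, the worst-case time is $n^{(1/2+o(1))\log_2\log_2n}$, and
polynomial time is possible precisely when $n^{1/2+\Omega(1)}$ pebbles are
available (Proposition~\ref{prop:sep} and Theorem~\ref{thm:lower}). The lower
bound holds for dags of maximum degree three that can be drawn with at most one
crossing on each edge.

Consequences for graphs on surfaces and for the evaluation of planar circuits
are collected in Section~\ref{sec:appl}.

\section{Definitions and Results}\label{sec:results}

Logarithms have base $2$, and $\log^*x$ is the least $k\ge0$ with
$\log^{(k)}x\le1$. Notions such as planarity, connectivity, and components refer
to the undirected graph underlying a dag. A vertex set is \emph{connected} if it
induces a connected graph. We fix an integer $\Delta\ge2$ and call a dag a
\emph{$\Delta$-dag} if all its in-degrees are at most $\Delta$. Out-degrees are
unrestricted.

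\begin{definition}[pebblable]
The time of a play of the pebble game is the number of placements in it. A dag
is $(S,T)$-pebblable if, for each vertex $v$, some play starts without pebbles,
places a pebble on $v$, takes time at most $T$, and never has more than $S$
pebbles on the dag.
\end{definition}

We always assume $T\ge1$. The empty dag is $(0,1)$-pebblable. Asking for all
vertices to be reached in one play would multiply the time by at most $n$.

\begin{definition}[separable, 1-planar]
Let $\gamma\ge1$. A graph is $\gamma$-separable if from each of its subgraphs,
say with $m$ vertices, one can delete at most $\gamma\sqrt m$ vertices so that
every remaining component has at most $2m/3$ vertices. A graph is 1-planar if it
can be drawn in the plane with at most one crossing on each edge.
\end{definition}

Planar graphs and, more generally, 1-planar graphs are $\gamma$-separable for an
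absolute constant $\gamma$ (see, e.g.,~\cite{DEW}). For bounded in-degree, the
results of Lipton and Tarjan read as follows.

\begin{theorem}[\cite{LipTar}]
Every planar $\Delta$-dag on $n$ vertices can be pebbled with $O(\sqrt n)$
pebbles. It can also be pebbled with $O(n^{2/3})$ pebbles in time $O(n^{5/3})$.
\end{theorem}

Bilardi and De Stefani~\cite{BDS} improved the dependence of the first bound on
the in-degree. To describe the time between the two bounds, write the number of
pebbles as $\lambda\sqrt n$ with $2\le\lambda\le\sqrt n$, and set
\[
  \kappa=\kappa(n,\lambda):=\log\frac{\log n}{\log\lambda}\ge1 .
\]
The method of~\cite{LipTar}, iterated with suitable parameters, gives the
following.

\begin{proposition}[separators$\to$time]\label{prop:sep}
There is $C=C(\gamma,\Delta)$ such that for $C\le\lambda\le\sqrt n$ and
$S=\lambda\sqrt n$ every $\gamma$-separable $\Delta$-dag with at most $n$
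vertices is $(S,S^{\kappa+2})$-pebblable.
\end{proposition}

Our first theorem says that the exponent $\kappa$ is asymptotically optimal.

\begin{theorem}[lower bound]\label{thm:lower}
There is an absolute constant $c_0$ with the following property. For
$2\le\lambda\le\sqrt n$ and $S=\lambda\sqrt n$ there is a 1-planar $2$-dag with
at most $n$ vertices and maximum degree at most $3$ which is $(S,T)$-pebblable
only if
\[
  T\ge S^{\,\kappa-\log\log(2\kappa)-c_0}.
\]
\end{theorem}

Since $\kappa$ is bounded exactly when $\lambda=n^{\Omega(1)}$, this identifies
the range of polynomial time for separable graphs. In particular, a
polynomial-time strategy with $n^{1/2+o(1)}$ pebbles has to use planarity
itself.

The next theorem is where we use it. Separators reduce the game on $n$ vertices
to games on $n/2^d$ vertices at a cost of order $2^{d/2}\sqrt n$ pebbles. In a
planar dag the cost can be made polynomial in $d$.

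\begin{theorem}[reduction theorem]\label{thm:reduction}
There is $d_0=d_0(\Delta)$ such that the following holds for all integers
$d\ge d_0$ and all real $n>0$. If every planar $\Delta$-dag with at most $n/2^d$
vertices is $(S,T)$-pebblable, then every planar $\Delta$-dag with at most $n$
vertices is
\[
  \bigl(S+d^{16}\sqrt n,\ n^22^{21d}\,T\bigr)\text{-pebblable}.
\]
\end{theorem}

Repeated application yields our main result. We have not optimised the
exponents.

\begin{theorem}[planar trade-off theorem]\label{thm:main}
There is $C=C(\Delta)$ such that for $C\le\lambda\le\sqrt n$ every planar
$\Delta$-dag with at most $n$ vertices can be pebbled with $\lambda\sqrt n$
pebbles in time
\[
  n^{44(\log^*n-\log^*\lambda+2)}.
\]
In particular, such a dag can be pebbled
\begin{enumerate}[label=\rm(\alph*)]
\item with $O(\sqrt n\log^{(k)}n)$ pebbles in time $n^{O(k)}$, for each fixed
  $k\ge1$, and
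\item with $O(\sqrt n)$ pebbles in time $n^{O(\log^*n)}$.
\end{enumerate}
\end{theorem}

All proofs are in Section~\ref{sec:proofs}. We begin by deducing
Theorem~\ref{thm:main} from Theorem~\ref{thm:reduction}.
Section~\ref{sec:walls} develops the structure of planar dags that we need, and
Section~\ref{sec:split} uses it to prove Theorem~\ref{thm:redu-ref}.
Section~\ref{sec:sep} treats Proposition~\ref{prop:sep} and
Theorem~\ref{thm:lower}. The applications follow in Section~\ref{sec:appl}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Put $d_1:=\lfloor(\lambda/2)^{1/16}\rfloor$ and
$d_{i+1}:=\lfloor2^{d_i/64}\rfloor$, and let $r$ be the first index with
$d_r>\log n$. We choose $C$ so large that $d_1\ge d_0$, $\log n\ge d_0$, and
$d_1\ge128\log\lambda\ge1024$. The numbers $e_i:=d_i/128$ then satisfy
$e_1\ge\log\lambda$ and $e_{i+1}\ge2^{e_i}$. If $r\ge2$ then $e_{r-1}\le\log n$.
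In either case
\[
  r\le\log^*n-\log^*\lambda+2 .
\]
Now lower $d_r$ to $\lfloor\log n\rfloor+1$, and set $n_1:=n$ and
$n_{i+1}:=n_i/2^{d_i}$. Only the empty dag has at most $n_{r+1}<1$ vertices. We
apply Theorem~\ref{thm:reduction} with $(n_i,d_i)$ for $i=r,r-1,\dots,1$. Each
application multiplies the time by at most $n^2(2n)^{21}\le n^{44}$. The number
of pebbles is at most
\[
  \sum_{i=1}^r d_i^{16}\sqrt{n_i}
  \le\frac\lambda2\sqrt n+\sum_{i=1}^{r-1}2^{d_i/4}\,2^{-d_i/2}\sqrt n
  \le\lambda\sqrt n .
\]
For large $n$, statements (a) and (b) are the cases $\lambda=\log^{(k)}n$ and
$\lambda=C$.
\end{proof}

\subsection{Walls and bottlenecks}\label{sec:walls}

Think of a topological order as a time axis. If few disjoint directed paths pass
through an interval of time, then Menger's theorem provides a small set that
carries all the information passing through it. If there are many such paths,
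then in a planar dag they run side by side, and we can cheaply delete some of
them to separate the others. We call the deleted paths \emph{walls}. They play
the role that crossing sequences have in the space-efficient simulation of
one-tape Turing machines~\cite{Pat,IM}.

In this section and the next, $G=(V,E)$ is a planar $\Delta$-dag with exactly
$n$ vertices and a single sink, and $d$ is an integer that is sufficiently large
in terms of $\Delta$. We set $c:=2\Delta d$ and write $(a,b]$ for an interval of
integers. If the vertices are numbered $1,\dots,n$ in topological order, then
each of them has an increasing path to the sink $n$. Hence
\begin{equation}\label{eq:future}
  (b,n]\text{ is connected for every }b<n.
\end{equation}
We first arrange that many initial segments are almost connected as well.

\begin{lemma}[ordering lemma]\label{lem:order}
There are a topological numbering of $G$ and integers
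$0=p_0\le p_1\le\dots\le p_{4^d}=n$ such that, for all $i\ge1$, we have
$p_i-p_{i-1}\le(\Delta+1)n/4^d+1$ and $G[(0,p_i]]$ has at most $c$ components.
\end{lemma}

\begin{proof}
Start with any topological order. Let $K_v$ be the component containing $v$ of
the subgraph induced by $v$ and all earlier vertices. The components of $K_v-v$
have the form $K_u$, and we call these vertices $u$ the children of $v$. Each
such component contains an in-neighbour of $v$, so $v$ has at most $\Delta$
children. This defines a tree, rooted at the sink, in which the subtree of $v$
has vertex set $K_v$. Number the vertices in postorder, visiting the children of
each vertex in order of decreasing subtree size. The numbering is topological,
because $K_v$ contains all in-neighbours of $v$.

Put $g:=n/4^d$ and call $v$ \emph{large} if $|K_v|\ge g$. The set $(0,v]$
consists of $K_v$ and the subtrees of the earlier siblings of the vertices on
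the tree path from $v$ to the root. If a vertex has an earlier sibling, its
subtree is at most half as big as that of its parent. For large $v$ this happens
at most $2d$ times along the path. Thus $G[(0,v]]$ has at most
$1+2d(\Delta-1)\le c$ components.

A vertex that is not large lies in a maximal subtree with fewer than $g$
vertices. In the numbering, this subtree is followed by at most $\Delta-1$
sibling subtrees, which are no bigger, and then by their parent, which is large.
So the next large vertex is at most $\Delta g$ positions away. It remains to let
$p_i$ be the first large vertex with $p_i\ge ig$.
\end{proof}

We fix this numbering. The next lemma supplies walls that serve all initial
segments of an interval simultaneously. The colouring procedure in its proof is
adapted from the one that Asinowski et al.~\cite{Asi} use for bottomless
rectangles.

\begin{lemma}[wall lemma]\label{lem:wall}
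Let $J=(\mu,\nu]$, let $D$ be a component of $G[(0,\mu]]$, and let $k\ge1$ be an
integer. There is a set $W\subseteq J$ with $|W|\le|J|/k$ and the following
property. For every $b\in J$ and every connected set
$C\subseteq(\mu,b]\setminus W$, some set of fewer than $3k$ vertices of $C$
meets all directed paths in $G[C]$ that begin at an out-neighbour of $D$ and end
at an in-neighbour of $(b,n]$.
\end{lemma}

\begin{proof}
Let $N$ be the set of out-neighbours of $D$ in $J$. Let $L_b$ be the set of
vertices of $J$ that have an out-neighbour in $(b,n]$, so that
$L_{b+1}\subseteq L_b$. The sets of last vertices of families of disjoint
directed paths in $G[J]$ starting in $N$ are the independent sets of a matroid,
a gammoid (see~\cite{Oxley}). Extend a basis of $L_\nu$ successively to bases of
$L_{\nu-1},L_{\nu-2},\dots$. This gives a single family $\cP$ of disjoint
directed paths starting in $N$ such that, for every $b\in J$, its members ending
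in $L_b$ form a largest family of disjoint $N$--$L_b$ paths. By Menger's
theorem, there is a set $Y_b$ that consists of one vertex from each of these
members and meets all directed $N$--$L_b$ paths in $G[J]$.

Call $P\in\cP$ \emph{alive at $b$} if it ends in $L_b$ and its initial segment
$P_b:=P\cap(\mu,b]$ is not empty. Each path is alive for an interval of values
of $b$. We shall choose $W$ so that every $C$ as in the lemma meets fewer than
$3k$ paths alive at $b$. Then $Y_b\cap C$ is the required set.

Define a graph $F_b$ on the paths alive at $b$. Two of them, $P$ and $Q$, are
adjacent if some undirected path in $G[(\mu,b]]$ joins $P_b$ to $Q_b$ and has no
inner vertex on a path alive at $b$. We need two properties of these graphs.

First, $F_b$ has maximum degree at most $2$. Indeed, if $Q$ is alive at $b$,
then $Q_b$ has a neighbour in $D$ and a neighbour in $(b,n]$. Suppose that $P$
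has three neighbours $Q,Q',Q''$. Then we obtain a $K_{3,3}$ minor of $G$. The
branch sets on one side are $Q_b,Q'_b,Q''_b$. Those on the other side are $D$,
the set $(b,n]$, which is connected by~\eqref{eq:future}, and the union of $P_b$
with the interiors of the three joining paths.

Second, if $P$ and $Q$ are alive at both $b$ and $b+1$, then their distance in
$F_b$ is at least their distance in $F_{b+1}$. To see this, note that a path
which is alive at $b+1$ and meets $(\mu,b]$ is also alive at $b$. Therefore,
omitting from a $P$--$Q$ path in $F_b$ the members that are not alive at $b+1$
leaves a $P$--$Q$ path in $F_{b+1}$.

We now give some members of $\cP$ permanent colours from $\{1,\dots,k\}$, in
steps $b=\nu,\nu-1,\dots,\mu+1$. At the end of step $b$ the following will hold.
\begin{enumerate}[label=(\roman*)]
\item Vertices of $F_b$ with the same colour have distance at least $k$.
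\item Every path on $3k$ vertices in $F_b$ contains all colours.
\end{enumerate}
By the second property, (i) holds at the beginning of step $b$. Suppose that
some path on $3k$ vertices in $F_b$ misses a colour $i$. By (i), each of the
other $k-1$ colours occurs at most once on its $k$ middle vertices. So one of
these is uncoloured, and we give it colour $i$. This preserves (i): since $F_b$
has maximum degree at most $2$, all vertices within distance $k-1$ of the newly
coloured one lie on the path. We repeat this until (ii) holds.

The members of $\cP$ are disjoint, so for some colour the union $W$ of the paths
of that colour has at most $|J|/k$ vertices. Let
$C\subseteq(\mu,b]\setminus W$ be connected. The paths alive at $b$ that meet
$C$ induce a connected subgraph of $F_b$ that misses this colour. This subgraph
is a path or a cycle, and by (ii) it has fewer than $3k$ vertices.
\end{proof}

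Regard the intervals $(p_{i-1},p_i]$, in their natural order, as the leaves of a
complete binary tree of depth $2d$. Each node of this tree determines a
\emph{window}, the union of the intervals below it. We apply
Lemma~\ref{lem:wall} with $k=\lceil\sqrt n\rceil$ to every window $(\mu,\nu]$
and to each of the at most $c$ components of $G[(0,\mu]]$. Let $X$ be the union
of all the resulting sets $W$. Then
\begin{equation}\label{eq:X}
  |X|\le(2d+1)c\,n/k\le d^3\sqrt n .
\end{equation}
Given a window $J=(\mu,\nu]$ and $x\in J\setminus X$, let $C_x$ be the vertex
set of the component of $G[(\mu,x]\setminus X]$ that contains $x$. The window
will always be clear from the context. For a fixed window, any two of these sets
are nested or disjoint.

\begin{lemma}[bottleneck lemma]\label{lem:neck}
For every window $J$ and every $x\in J\setminus X$ there is a set
$Z_x\subseteq C_x$ with $|Z_x|\le d^2\sqrt n$ such that every directed path in
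$G-X$ that starts before $J$, meets $C_x$, and ends outside $C_x$ contains a
vertex of $Z_x$.
\end{lemma}

\begin{proof}
The vertices of such a path in $(\mu,x]$ form a subpath, which lies in $C_x$.
This subpath is preceded by a vertex of some component $D$ of $G[(0,\mu]]$ and
followed by a vertex of $(x,n]$. So we may take for $Z_x$ the union, over all
$D$, of the sets that Lemma~\ref{lem:wall} provides for $b=x$ and $C=C_x$. It
has at most $3kc\le d^2\sqrt n$ vertices.
\end{proof}

We call $Z_x$ the \emph{bottleneck} of $C_x$.

\subsection{Splitting and reduction}\label{sec:split}

The set $X$ will keep its pebbles permanently. We show that, once it is
available, every large pebbling task can be split into few smaller tasks. For
$U,Y\subseteq V$ let $A(U\mid Y)$ be the set of vertices from which $U$ can be
reached by a directed path in $G-Y$, possibly of length zero. These are the
vertices needed to pebble $U$ when $Y$ is given.

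Small sets whose removal leaves every vertex with few ancestors are known as
segregators~\cite{PPST}. The point of the next lemma is that its segregator $Z$
can be pebbled in a number of batches that does not depend on $n$.

\begin{lemma}[splitting lemma]\label{lem:split}
Let $Y\supseteq X$ and $H:=A(U\mid Y)$, and let
$m\ge\max\{|H|,\,n/2^d,\,d^4\}$. There are a set $Z$ with $|Z|\le d^{14}\sqrt n$
and a partition of $H\cap(U\cup Z)$ into possibly empty sets $U_1,\dots,U_s$,
with $s\le d^{19}$, such that
\[
  |A(U_i\mid Y\cup U_1\cup\dots\cup U_{i-1})|\le m/d\qquad\text{for all }i.
\]
\end{lemma}

The proof has three steps. We first cut the time axis into windows that contain
little of $H$. Next we use a few bottlenecks to ensure that every edge entering
a window depends on only two small sets of earlier vertices. Finally we divide
each window into groups that depend on few earlier vertices in total. Planarity
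bounds the number of bottlenecks and groups.

\begin{proof}
The \emph{weight} of a vertex set is the number of its vertices in $H$. Put
\[
  \omega:=m/d^3\qquad\text{and}\qquad\theta:=12c\,\omega=24\Delta m/d^2 .
\]
By Lemma~\ref{lem:order}, every leaf window has at most
$(\Delta+1)m/2^d+m/d^4\le\omega$ vertices. Hence the inclusion-maximal non-empty
windows of weight at most $\omega$ partition $V$. Call them $J_1,\dots,J_t$, in
increasing order. Each level of the binary tree has at most $d^3$ windows of
weight greater than $\omega$, and so $t\le4d^4$. From now on, a window is one of
$J_1,\dots,J_t$.

A \emph{cell} is the vertex set of a component of some $G[J_j\setminus X]$. A
cell with largest vertex $x$ equals $C_x$, so it has a bottleneck. A cell is
\emph{open} if it sends an edge to a later window. Let $B$ be the graph on the
open cells in which two cells are adjacent if an edge of $G$ joins them.

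\begin{claim}\label{cl:R}
There is a set $\cR$ of at most $3td^3$ open cells such that the cells of each
component of $B-\cR$ have total weight at most $\omega$.
\end{claim}

This claim and the two below are proved at the end.

Going through the windows in order, we now assign some open cells to
\emph{territories}. Each cell in $\cR$ founds its own territory. For any other
open cell $C$, consider the territories that contain a cell sending an edge to
$C$. If there is exactly one, then $C$ joins it. Otherwise $C$ joins no
territory, and if there are at least two we put $C$ into a set $\cM$. At all
times the territories cover disjoint connected sets.

Suppose that $p\ge1$ cells of $J_j$ are put into $\cM$. Contract each of them,
each territory as it stands before $J_j$, and the union of the later windows,
which is connected by~\eqref{eq:future}. This gives a bipartite planar graph
with $p$ vertices of degree at least $3$ on one side and at most $|\cR|+1$
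vertices on the other. Euler's formula yields $3p\le2(p+|\cR|+1)-4$. Therefore
\begin{equation}\label{eq:M}
  |\cM|\le2t|\cR| .
\end{equation}

Fix a window $J=(\mu,\nu]$. We define two types of subsets of $(0,\mu]$, called
\emph{items}, each with a \emph{core}.
\begin{enumerate}[label=(\arabic*)]
\item Restrict $B-\cR$ to the cells before $J$. The union of the cells in a
  component of this graph is an item. It is its own core.
\item For $R\in\cR$ lying before $J$, the union of those cells of its territory
  that lie before $J$ is an item. Its core is $R$.
\end{enumerate}
Items are connected, and items of the same type are disjoint. The \emph{cost} of
an item is the weight of its core. Every cost is at most $\omega$. All cores are
disjoint, so the costs sum to at most $m$. For $Q\subseteq J$ let $\load(Q)$ be
the total cost of the items that send an edge to $Q$.

Items have the following property.
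\begin{equation}\label{eq:item}
\parbox{0.85\textwidth}{Let $\pi$ be a directed path in $G-X$ that starts before
$J$, enters $J$ at the vertex $y$, and avoids the bottlenecks of all cells of
$\cR\cup\cM$ before $J$. Then $\pi$ starts in the core of an item that sends an
edge to $y$.}
\end{equation}
Indeed, let $C^1,\dots,C^\ell$ be the cells that $\pi$ visits before $J$. They
are open and lie in distinct windows. By Lemma~\ref{lem:neck}, none of
$C^2,\dots,C^\ell$ belongs to $\cR\cup\cM$. If $C^1\notin\cR$, all these cells
lie in one item of type~(1). If $C^1\in\cR$, then $C^2,\dots,C^\ell$
successively join the territory of $C^1$. This proves~\eqref{eq:item}.

Next we divide $J\setminus X$ into \emph{parts}. Go through its vertices $x$ in
increasing order. Let $\Pi_x$ be the set of vertices of $C_x$ that do not yet
belong to a part, and declare $\Pi_x$ a \emph{heavy part} if
$\load(\Pi_x)>\theta$. At the end, the remainder of each cell, if it is not
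empty, is a \emph{light part}. Once $\Pi_x$ has been declared heavy, all of
$C_x$ is covered by heavy parts. A light part equals $\Pi_x$ for the largest
vertex $x$ of its cell, so it has load at most $\theta$.

The set $C_x\setminus\{x\}$ has at most $\Delta$ components, each of the form
$C_u$, and what remains of each when $x$ is reached has load at most $\theta$.
At most $2\Delta$ items send an edge to $x$. Hence a heavy part has load at most
$\Delta\theta+2\Delta\omega\le2\Delta\theta$.

\begin{claim}\label{cl:heavy}
The window $J$ has at most $d^2$ heavy parts.
\end{claim}

\begin{claim}\label{cl:light}
The light parts of $J$ can be divided into at most $d^{14}$ classes so that the
union of each class has load at most $14\theta$.
\end{claim}

The \emph{groups} of $J$ are its heavy parts, in the order of their creation,
followed by the unions of these classes. List the groups of $J_1,\dots,J_t$, one
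window after the other, as $Q_1,\dots,Q_s$. They partition $V\setminus X$, and
$s\le t(d^2+d^{14})\le d^{19}$.

Let $Z$ be the union of the bottlenecks of the cells in $\cR\cup\cM$ and of the
sets $Z_x$ for which $\Pi_x$ is a heavy part. By~\eqref{eq:M} and
Claims~\ref{cl:R} and~\ref{cl:heavy}, these are at most
$9t^2d^3+td^2\le d^{12}$ sets. So $|Z|\le d^{14}\sqrt n$. Define
$U_i:=Q_i\cap H\cap(U\cup Z)$.

To verify the conclusion, let $J$ be the window containing $Q_i$. Let $\pi$ be a
directed path that ends in $U_i$ and avoids $Y\cup U_1\cup\dots\cup U_{i-1}$.
Then $\pi$ lies in $H$, and consequently it avoids
$Z\cap(Q_1\cup\dots\cup Q_{i-1})$. At most $\omega$ vertices of $J$ can be the
first vertex of such a path.

Suppose instead that $\pi$ starts before $J$ and enters $J$ at $y$. Let
$\Pi_x\subseteq Q_i$ be the part in which it ends. The portion of $\pi$ in $J$
lies in $C_x$. If $y\notin\Pi_x$, then $y\in C_u$ for some $u<x$ such that
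$\Pi_u$ is heavy. The set $C_u$ is covered by heavy parts that precede $Q_i$ in
the list. Thus $\pi$ ends outside $C_u$ and avoids $Z_u$, contrary to
Lemma~\ref{lem:neck}. Hence $y\in Q_i$, and by~\eqref{eq:item} the path starts
in the core of an item that sends an edge to $Q_i$. Altogether
\[
  |A(U_i\mid Y\cup U_1\cup\dots\cup U_{i-1})|
  \le\omega+\load(Q_i)\le\omega+14\Delta\theta\le m/d .
\]
We are left with the three claims.

\smallskip
\emph{Proof of Claim~\ref{cl:R}.}
Let $j<t$. From every vertex of $J_j$, a directed path within $J_j$ leads to a
vertex with an out-neighbour in a later window. Call a subset of $J_j$ a seed if
it is an open cell, or if it consists of a single vertex of $X$ with such an
out-neighbour. Every component of $G[J_j]$ contains a seed, so the seeds can be
extended to a partition of $J_j$ into connected sets with one seed each.
Contract these sets for all $j<t$, and contract $J_t$. In the resulting planar
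graph every vertex is within distance $t-1$ of the vertex $J_t$, and $B$ is a
subgraph of it. A planar graph of radius $r$ has treewidth at most
$3r+1$~\cite{RS}. Therefore $B$ has a tree decomposition with bags of size at
most $3t$.

Root the decomposition. Choose a lowest node such that the cells in its bag and
in the bags below it have total weight greater than $\omega$. Add its bag to
$\cR$, discard all these cells, and repeat for as long as possible. There are at
most $m/\omega=d^3$ repetitions, and each component of $B-\cR$ has weight at
most $\omega$.

\smallskip
\emph{Proof of Claim~\ref{cl:heavy}.}
Fix a component $D$ of $G[(0,\mu]]$ and one of the two types. Form the bipartite
graph that joins an item of this type contained in $D$ to a heavy part whenever
the item sends an edge to the part. Although heavy parts need not be connected,
we show that this graph is planar.

Embed $G$ in the sphere. Both $D$ and $G-D$ are connected, the latter
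by~\eqref{eq:future} and because every other component of $G[(0,\mu]]$ sends an
edge to $(\mu,n]$. Hence some simple closed curve separates $D$ from $G-D$,
crosses each edge leaving $D$ once, and is otherwise disjoint from $G$. We
identify these edges with their points on the curve. Say that two disjoint
vertex sets on the same side \emph{interleave} if there are four points, in
cyclic order, whose edges are incident alternately with the first and the second
set. Disjoint connected sets do not interleave. In particular, the items under
consideration do not.

Let $\Pi_x$ and $\Pi_y$ be heavy parts with $x<y$. Then $\Pi_x\subseteq C_x$ and
$\Pi_y\subseteq(C_y\setminus C_x)\cup(x,n]$. The last set is disjoint from
$C_x$. It is also connected: a path in $C_y$ from a vertex of
$C_y\setminus C_x$ to $y$ cannot enter $C_x$ before it reaches $(x,n]$. So
$\Pi_x$ and $\Pi_y$ do not interleave. We can therefore join the points of each
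item by a star on one side of the curve, and the points of each heavy part by a
star on the other side, without crossings. This proves planarity.

Every bipartite planar graph has a vertex of degree at most $3$, and hence an
orientation with all out-degrees at most $3$. Orient each of our at most $2c$
graphs in this way. Every item occurs in just one of them. Let $p$ be the number
of heavy parts. In the sum of their loads, the edges directed away from items
contribute at most $3m$, and the other edges at most $6cp\,\omega$. Thus
$p\theta\le3m+p\theta/2$, which gives $p\le6m/\theta\le d^2$.

\smallskip
\emph{Proof of Claim~\ref{cl:light}.}
The light parts lie in distinct cells. So, for each type, the bipartite graph
that joins items to the light parts to which they send an edge is a minor of
$G$. Orient both graphs with out-degrees at most $3$. A light part \emph{owns}
the items whose edges are directed towards it. It is joined to at most $6$ items
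that it does not own.

Each light part owns items of total cost at most $\theta$, and these amounts sum
to at most $3m$. Hence we can greedily pack the light parts into at most
$3m/\theta+1\le d^2$ batches, each owning items of total cost at most $2\theta$.
Likewise we pack all items into $d^2$ bins of cost at most $2\theta$ each. For
every light part, record its batch and a list of six bins that contain all items
joined to it that it does not own. Parts with the same record form a class.
There are at most $d^2(d^2)^6=d^{14}$ classes, and the union of each has load at
most $2\theta+6\cdot2\theta$.
\end{proof}

We can now describe the pebbling strategy.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Delete all vertices from which the target cannot be reached. The target is then
the only sink. By monotonicity we may assume that exactly $n$ vertices remain,
so the preceding results apply.

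We define a recursive procedure. Its input is a triple $(U,Y,m)$ such that
$Y\supseteq X$, $|A(U\mid Y)|\le m$, and every vertex of $Y$ that sends an edge
to $A(U\mid Y)$ carries a pebble. Its effect is to add pebbles on
$U\setminus Y$.

If $m\le\max\{n/2^d,d^4\}$, the call is \emph{terminal}. For each
$u\in U\setminus Y$ in turn, we pebble $u$ by playing on $G[A(\{u\}\mid Y)]$ and
then remove the other pebbles of this play. Moves on vertices that already hold
a retained pebble are skipped. All in-neighbours outside this subgraph lie in
$Y$ and carry pebbles, so the play is legal in $G$. If $m\le n/2^d$ we use the
hypothesis of the theorem, and otherwise a topological order. Each of these at
most $n$ plays needs at most $S+d^4$ pebbles and time at most $d^4T$.

If the call is not terminal, we apply Lemma~\ref{lem:split}. For $i=1,\dots,s$
we call the procedure on $(U_i,\,Y\cup U_1\cup\dots\cup U_{i-1},\,m/d)$. This is
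a valid input, because $A(U_i\mid Y)\subseteq A(U\mid Y)$ and
$U_1,\dots,U_{i-1}$ have just been pebbled. Afterwards we remove the new pebbles
outside $U$.

The overall strategy visits the vertices $x\in X\cup\{n\}$ in increasing order.
It calls the procedure on $(U,X,n)$, where $U$ is the set of in-neighbours of
$x$. The input is valid since all vertices of $X$ before $x$ carry pebbles. It
then pebbles $x$ and clears $U\setminus X$.

The recursion has depth at most $\lceil d/\log d\rceil\le d$. Apart from the
pebbles of the current terminal play, every pebble lies on $X\cup\{n\}$, on an
in-neighbour of $x$, or on the set $Z$ of a call in progress. By~\eqref{eq:X},
the number of pebbles is therefore at most
\[
  S+d^4+d^3\sqrt n+1+\Delta+d\cdot d^{14}\sqrt n\le S+d^{16}\sqrt n .
\]
For each $x$ there are at most $d^{19\lceil d/\log d\rceil}\le2^{20d}$ terminal
calls. The time is thus at most $n(1+2^{20d}nd^4T)\le n^22^{21d}T$.
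\end{proof}

\subsection{Separable graphs}\label{sec:sep}

The upper bound rests on the following observation, which underlies the
strategies in~\cite{LipTar}.

\begin{lemma}[deletion lemma]\label{lem:delete}
Let $G$ be a $\Delta$-dag and $X$ a set of its vertices. If $G-X$ is
$(S,T)$-pebblable, then $G$ is
$\bigl(S+|X|+\Delta+1,\,(|X|+1)(\Delta+1)T\bigr)$-pebblable.
\end{lemma}

\begin{proof}
Pebble the vertices of $X$ and the target in topological order, and keep these
pebbles. Before each such vertex, pebble each of its in-neighbours $u\notin X$
by a play on $G-X$, omitting the moves outside $A(\{u\}\mid X)$. The vertices of
$X$ that this play needs in $G$ already carry pebbles.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
From a $\gamma$-separable graph with $m$ vertices we can delete at most
$6\gamma m/\sqrt r$ vertices so that all remaining components have at most $r$
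vertices. Indeed, keep separating components with $m'>r$ vertices, and charge
$\gamma/\sqrt{m'}$ to each of their vertices. The total charge to one vertex is
at most $\gamma r^{-1/2}\sum_{j\ge0}(2/3)^{j/2}\le6\gamma/\sqrt r$.

Put $m_i:=n\,4^{-i}\lambda^{1-2^i}$ and $k:=\lceil\kappa\rceil+1$, so that
$m_0=n$ and $m_k<1$. To pass from a graph with at most $m_i$ vertices to
components with at most $m_{i+1}$ vertices, we delete at most
$6\gamma m_i/\sqrt{m_{i+1}}=12\gamma\,2^{-i}\sqrt{\lambda n}$ vertices. Apply
Lemma~\ref{lem:delete} for $i=k-1,\dots,0$. If $C$ is large, the number of
pebbles is at most $24\gamma\sqrt{\lambda n}+k(\Delta+1)\le S$. Each of the
$k\le\kappa+2$ steps multiplies the time by at most
$(12\gamma\sqrt{\lambda n}+1)(\Delta+1)\le S$.
\end{proof}

For the lower bound we let long paths consult smaller dags over and over, as in
the constructions of Carlson and Savage~\cite{CS}. Our dags can be pebbled with
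far fewer pebbles than are available. What makes them slow is that they contain
too many copies of the smaller dag for all copies to be kept in a useful state.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $M$ be the least power of $2$ with $M\ge8S$. Let $q_0$ be the least power of
$2$ with $q_0\ge c_1\lambda\sqrt\kappa$, where $c_1\ge16$ is a large absolute
constant. Set
\[
  q_i:=q_0^{2^i},\qquad w_i:=M/q_i,\qquad
  k:=\Bigl\lfloor\log\frac{\log M}{\log q_0}\Bigr\rfloor .
\]
We have $\sqrt n\le M\le16n$, $q_0\ge16\lambda$, and
$\log q_0=O(\log(2\kappa)\log\lambda)$. It follows that
\begin{equation}\label{eq:k}
  \kappa-\log\log(2\kappa)-O(1)\le k\le\kappa .
\end{equation}
For $k\le2$ the theorem is trivial if $c_0$ is large, so assume $k\ge3$. The
numbers $w_0,\dots,w_k$ are positive integers, and $w_i=q_iw_{i+1}$.

We define dags $\Gamma_k,\dots,\Gamma_0$. The dag $\Gamma_i$ has $w_i$
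distinguished disjoint directed paths, its \emph{buses}. Let $\Gamma_k$ consist
of $w_k$ isolated vertices, each of which is a bus. For $i<k$ write $q:=q_i$,
$w:=w_i$, and $w':=w_{i+1}$. Then $\Gamma_i$ is built from the following
disjoint pieces.
\begin{enumerate}[label=(\alph*)]
\item There are $q^2$ copies of $\Gamma_{i+1}$, arranged in $q$ \emph{bands} of
  $q$ copies. Each bus of each copy is continued by a directed path on $w'$ new
  vertices, its \emph{tap}. So each band has $w$ taps.
\item For each \emph{round} $t\in\{1,\dots,w'\}$ and each band
  $a\in\{1,\dots,q\}$ there is a directed path on $3w$ vertices, the \emph{row}
  $(t,a)$.
\item There are $w$ new buses. Each consists of $w'$ consecutive blocks of $2q$
  vertices.
\end{enumerate}
For every row $(t,a)$ and every $j\in\{1,\dots,w\}$ we add three \emph{links}:
\begin{itemize}
\item from vertex $a$ of block $t$ of bus $j$ to vertex $j$ of the row,
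\item from vertex $t$ of tap $j$ of band $a$ to vertex $w+j$ of the row,
\item from vertex $2w+j$ of the row to vertex $q+a$ of block $t$ of bus $j$.
\end{itemize}
All degrees are at most $3$ and all in-degrees at most $2$. A topological order
begins with the copies and the taps. It continues, round by round, with the
first halves of the blocks, the rows, and the second halves of the blocks.

In a play, \emph{moment} $\sigma$ is the instant just after the $\sigma$-th
placement, and moment $0$ is the start.

\begin{claim}\label{cl:time}
Consider a play on $\Gamma_0$ with at most $S$ pebbles. Suppose that at moment
$\sigma$ a copy of $\Gamma_i$ carries at most $w_i/4$ pebbles and that one of
its buses, $\beta$, carries none. If the last vertex of $\beta$ receives a
pebble at moment $\tau>\sigma$, then $\tau-\sigma\ge\prod_{j=i+1}^k(w_j/2)$.
\end{claim}

We first finish the proof assuming the claim. Since $q_k\le M$, reaching the end
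of a bus of $\Gamma_0$ with $S$ pebbles takes time at least
\begin{equation}\label{eq:time}
  \prod_{j=1}^k\frac{w_j}2=\Bigl(\frac M2\Bigr)^k\frac{q_0^2}{q_k^2}
  \ge\Bigl(\frac M2\Bigr)^{k-2}\ge S^{k-2}.
\end{equation}

Next we draw $\Gamma_i$ in a disc, with a curve leading from the end of each bus
to the boundary, in any prescribed order. Draw the buses horizontally, and draw
the first and last thirds of the $w$ rows vertically across them, in the order
in which the buses are linked to them. Separately, for each band, draw its taps
vertically, the middle thirds of its rows horizontally across them, and its
copies of $\Gamma_{i+1}$ side by side below them. Each link can be drawn without
crossings next to the point where its two paths cross. This creates $3w^2$ new
crossings. Put these $q+1$ drawings into disjoint discs. Outside these discs we
add the $2w$ edges between the thirds of the rows and the $w$ curves to the
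boundary, so that any two of them cross at most once.

Let $N_i$ be the number of vertices plus the number of crossings in this
drawing. Then $N_k=O(w_k^2)$ and $N_i\le q_i^2N_{i+1}+O(w_i^2)$. As
$w_i=q_iw_{i+1}$, we obtain
\[
  N_0=O(kw_0^2)=O\bigl(\kappa M^2/q_0^2\bigr)=O(n/c_1^2).
\]
Subdivide the edges of $\Gamma_0$ between consecutive crossings. If $c_1$ is
large, the result is a 1-planar $2$-dag with at most $n$ vertices. A play on it
yields a play on $\Gamma_0$ with no more pebbles and no more time: keep a pebble
on $u$ as long as $u$, or a subdivision vertex of an edge leaving $u$, carries
one. The theorem now follows from~\eqref{eq:k} and~\eqref{eq:time}.

It remains to prove Claim~\ref{cl:time}, which we do by downward induction on
$i$. The case $i=k$ is clear. Let $i<k$, and use $q,w,w'$ as above. Call a path
\emph{clean} if it carries no pebble at moment $\sigma$. Let $f(v)$ be the first
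moment after $\sigma$ at which $v$ receives a pebble. If $f$ is defined at the
last vertex of a clean directed path, then it is defined and strictly increasing
along the whole path.

At most $w/4=qw'/4$ rows are not clean. Hence at least $w'/2$ rounds have at
least $q/2$ clean rows. Let $t$ be such a round, and let $u_t$ and $v_t$ be the
first and last vertex of block $t$ of $\beta$. Every vertex $y$ in the middle
third of a clean row of round $t$ lies on a clean directed path from $u_t$ to
$v_t$. Therefore $f(u_t)<f(y)<f(v_t)$.

The bands of these clean rows contain at least $q^2/2$ copies of $\Gamma_{i+1}$.
At moment $f(u_t)$, one of these copies carries, together with its taps, at most
$2S/q^2\le w'/4$ pebbles. So at this moment one of its buses $\beta'$ and the
tap of $\beta'$ carry no pebble. This tap has a link to one of the vertices $y$
above. Consequently the last vertex of $\beta'$ receives a pebble after moment
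$f(u_t)$ and before moment $f(y)<f(v_t)$. By induction,
$f(v_t)-f(u_t)\ge\prod_{j=i+2}^k(w_j/2)$. Since $f$ increases along $\beta$, the
intervals $[f(u_t),f(v_t)]$ of different rounds are disjoint and lie in
$(\sigma,\tau]$. Summing over at least $w'/2$ rounds proves the claim.
\end{proof}

\section{Applications}\label{sec:appl}

Theorem~\ref{thm:main} extends to graphs that are close to planar in the sense
of vertex deletion, and it has a direct meaning for the evaluation of circuits.

\subsection{Graphs on surfaces}

By a theorem of Djidjev and Venkatesan~\cite{DV}, a graph of genus $g$ with $n$
vertices can be made planar by deleting $O(\sqrt{gn})$ vertices. A drawing with
$p$ crossings becomes planar after deleting at most $p$ vertices. Together with
Lemma~\ref{lem:delete} and Theorem~\ref{thm:main}, this gives the following.

\begin{corollary}
Fix $\Delta$, $g$, and $k\ge1$. Let $G$ be a $\Delta$-dag on $n$ vertices that
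has genus at most $g$ or crossing number $O(\sqrt n)$. Then $G$ can be pebbled
\begin{enumerate}[label=\rm(\alph*)]
\item with $O(\sqrt n\log^{(k)}n)$ pebbles in time $n^{O(k)}$, and
\item with $O(\sqrt n)$ pebbles in time $n^{O(\log^*n)}$.
\end{enumerate}
\end{corollary}

By Theorem~\ref{thm:lower}, both statements fail for crossing number $O(n)$. We
do not know whether they hold for all graphs that exclude a fixed minor.

\subsection{Circuits and registers}

Consider a circuit over an arbitrary domain, with arbitrary operations of
bounded fan-in, whose sources are labelled by input variables or constants. A
play on its dag is a straight-line program. Pebbles are registers, and a
placement either reads an input or applies one operation of the circuit.
Theorem~\ref{thm:main} therefore has the following consequence.

\begin{corollary}
For every fixed $k\ge1$, an output of a planar circuit with $n$ vertices and
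bounded fan-in is computed by a straight-line program over the same operations
that has length $n^{O(k)}$ and uses $O(\sqrt n\log^{(k)}n)$ registers.
\end{corollary}

For programs that arise from pebbling, the pyramids show that the factor
$\sqrt n$ is necessary. Whether the iterated logarithm can be removed remains
open.

% second label for the reduction theorem
\setcounter{theorem}{5}\refstepcounter{theorem}\label{thm:redu-ref}

\end{document}
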